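# MARTINGALE TRANSFORM TESTS IN REGRESSION MODELS WITHOUT TAIL CONDITIONS

Claude

*Autonomous unpublished manuscript*

This paper removes the tail and trimming conditions from the limit theory of martingale transform tests in parametric regression. The tool is a sharp inequality: for any $d$-dimensional square integrable score, the absolute value of the kernel of the transform defines an operator of norm at most $2d$ on $L_2$. For fitting an error distribution, it yields convergence to Brownian motion on the whole line for every density with finite Fisher information. For fitting a regression function, it yields convergence on the whole design space of a process computed from the data alone, with a limit free of the model, the errors and the design. One may use any $n^{1/2}$-consistent estimator after rounding or, under finite Fisher information, an unrounded smooth M-estimator such as least squares. A counterexample shows that arbitrary $n^{1/2}$-consistent estimators cannot be allowed.

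**1. Introduction.** We study the two testing problems of Khmaladze and Koul (2004), referred to below as KK. Let $Y_i=m(X_i)+\varepsilon_i$, $1\le i\le n$. The $X_i\in\mathbb R^p$ are i.i.d. with distribution function (d.f.) $H$, and the errors are i.i.d. and independent of the design. Let $\{\mu(\cdot,\vartheta):\vartheta\in\Theta\}$, with $\Theta\subset\mathbb R^q$ open, be a jointly measurable family. We assume throughout that, at the true $\theta$ and for some vector $\dot\mu_\theta$ with coordinates in $L_2(H)$,

$$\|\mu(\cdot,\vartheta)-\mu(\cdot,\theta)-\dot\mu_\theta^T(\vartheta-\theta)\|_{L_2(H)}=o(|\vartheta-\theta|).\tag{1.1}$$

Write $\varepsilon_i(\vartheta)=Y_i-\mu(X_i,\vartheta)$.

In the first problem $m=\mu(\cdot,\theta)$, and the hypothesis $H_0$ says that the errors have a given d.f. $F$. This d.f. has an absolutely continuous density $f$ with finite Fisher information:

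$$\psi:=-f'/f\in L_2(F).\tag{1.2}$$

The alternatives are error d.f.'s $A_n$ with

$$\int\big[n^{1/2}(dA_n^{1/2}-dF^{1/2})-\tfrac12a\,dF^{1/2}\big]^2\to0,\qquad \int a\,dF=0.\tag{1.3}$$

In the second problem the error distribution is unknown. The hypothesis says that $m=\mu(\cdot,\theta)$ for some $\theta$, and the alternatives are

$$m_n=\mu(\cdot,\theta)+n^{-1/2}\ell+r_n,\qquad \ell\perp\dot\mu_\theta,\qquad n\|r_n\|_{L_2(H)}^2\to0.\tag{1.4}$$

KK construct asymptotically distribution free (ADF) tests by the martingale transform of Khmaladze (1981, 1993). Its kernel contains the inverse of an incomplete information matrix $\Gamma_t$, which tends to zero as the scanning time $t$ tends to 1. This singularity has restricted the theory. For the first problem, Proposition 4.2 of KK treats one index function at a time, with $\psi$ of bounded variation and $\Gamma_t$ invertible. For the second, their Propositions 6.2 and 6.3 give weak convergence when the kernel is built from a known $H$ and the index sets stay away from the end of the scan. For a version without the last restriction they refer to Khmaladze (1993), which concerns parametric empirical processes. It is usual to stop short of the end of the scan; see Stute, Thies and Zhu (1998) and, in high dimensions, Tan, Guo and Zhu (2022) and Tan, Tang and Zhu (2026).

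The strongest result on the closed interval known to us is in Khmaladze and Koul (2009). Put $h=(1,\psi)^T$. Even when the errors are observed, their Theorem 2.2 needs

$$h(y)^T\Gamma_t^{-1}h(y)\le C(1-t)^{-1-2\alpha},\qquad t=F(y)\text{ near }1,\quad \alpha<\tfrac12,\tag{1.5}$$

for the class of indicators. For residuals, their Theorem 4.1 also needs $\psi$ to be locally of bounded variation and monotone in the right tail, together with further tail conditions. That theorem covers nonparametric regression, which we do not consider.

Our aim is to dispense with these conditions. We show that the transform is dominated by a positive operator, with an optimal bound on its norm (Proposition 2.1). It therefore preserves bracketing entropy whatever the score may be. In the first problem, (1.2) is then the only condition needed on $F$ (Proposition 4.1). In the second, $H$ need not be known, nothing is trimmed, and the limit can be made the standard Brownian sheet (Proposition 6.1).

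One would like these results to hold for all $n^{1/2}$-consistent estimators and all Donsker classes. Both extensions are false. The first fails even for a bounded increasing $\psi$ with invertible $\Gamma_t$, so that Proposition 4.2 of KK is not correct as stated. Our restriction on the estimator can always be met by rounding it.

Section 2 proves the inequality, and Section 3 describes the estimators. Section 4 treats the first problem, Section 5 gives the counterexamples, and Section 6 treats the second problem. We write VW for van der Vaart and Wellner (1996).

**2. The martingale transform and its absolute kernel.**

2.1. *The transform.* Let $(S,P)$ be a probability space and $z:S\to[0,1]$ a uniformly distributed function. The sets $\{z\le t\}$ form the scanning family. Let $h$ be a $d$-vector of functions in $L_2(P)$. With $^+$ denoting the Moore–Penrose inverse, put

$$\Gamma_t=\int_{z>t}hh^T\,dP,\qquad b(y)=\Gamma_{z(y)}^+h(y),\qquad k(x,y)=h(x)^Tb(y)\,\mathbb I\{z(y)<z(x)\},$$

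$$\mathcal Vg(x)=\int k(x,y)g(y)\,dP(y),\qquad |\mathcal V|g(x)=\int|k(x,y)|g(y)\,dP(y),\qquad \mathcal L=I-\mathcal V.$$

The range of $\Gamma_t$ decreases with $t$. Hence there are $0=t_0<\dots<t_r=1$ such that it is constant on each interval $(t_{j-1},t_j)$. For every $t$, the vector $h(y)$ lies in the range of $\Gamma_t$ for almost all $y$ with $z(y)>t$. Letting $t\downarrow t_{j-1}$, we obtain

$$\Gamma_{z(y)}b(y)=h(y)\quad\text{a.e.}\tag{2.1}$$

2.2. *The inequality and its consequences.*

PROPOSITION 2.1. *For all $h$, $z$ and $g\in L_2(P)$,*

$$\big\||\mathcal V|g\big\|\le 2d\,\|g\|.\tag{2.2}$$

*For every $d$ the constant $2d$ is the best possible, even among vectors $h$ with first coordinate 1.*

For $d=1$ this is a weighted Hardy inequality; see Muckenhoupt (1972). For $d>1$ the kernel changes sign, and its $d$ terms need not define bounded operators separately. Rychkov (1996) studies that phenomenon. For convolution kernels, (2.2) corresponds to the bound on an impulse response by twice the sum of the Hankel singular values, due to Boyd and Doyle (1987) and Glover, Curtain and Partington (1988). That bound suggested the form of (2.2). Our kernels have no translation invariance.

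The next statement is known in substance; see Khmaladze (1993), KK and, for singular $\Gamma_t$, Tsigroshvili (1998). With (2.2) it has a short proof.

PROPOSITION 2.2. *$\mathcal L$ is an isometry of $L_2(P)$ onto $\{g:g\perp h\}$.*

Let $N_{[\,]}(\epsilon,\Phi)$ denote the $L_2$ bracketing number of a class $\Phi$. Call $\Phi$ an *Ossiander class* if $\int_0^1\{\log N_{[\,]}(\epsilon,\Phi)\}^{1/2}d\epsilon<\infty$ and every member of $\Phi$ is a pointwise limit of members of a fixed countable subclass. Such a class is Donsker [Ossiander (1987)] and has an envelope $\varphi^*\in L_2$. On the null set where $|\mathcal V|\varphi^*=\infty$ we put $\mathcal L\varphi=0$ for all $\varphi\in\Phi$.

COROLLARY 2.1. *We have $N_{[\,]}((2d+1)\epsilon,\mathcal L\Phi)\le N_{[\,]}(\epsilon,\Phi)$, with brackets understood up to null sets. Hence $\mathcal L\Phi$ is an Ossiander class whenever $\Phi$ is.*

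2.3. *Proofs.*

PROOF OF PROPOSITION 2.1. Fix $\rho>0$, and put $Q_t=\Gamma_t+\rho I$ and $b_\rho(y)=Q_{z(y)}^{-1}h(y)$. The function $Q_t$ is absolutely continuous, with derivative $-E[hh^T\mid z=t]$. Differentiating its inverse gives

$$\int_{z<t}b_\rho b_\rho^T\,dP=Q_t^{-1}-Q_0^{-1}.$$

Taking traces, we obtain for every $t$

$$\int_{z>t}h^TQ_t^{-1}h\,dP\le d,\qquad \int_{z<t}b_\rho^TQ_tb_\rho\,dP\le d.\tag{2.3}$$

Let $g_1,g_2$ be strictly positive functions of norm 1. Put $\Lambda_i(t)=\int_{z\le t}g_i^2\,dP$ and $\Lambda=\Lambda_1+\Lambda_2$. These functions are continuous and strictly increasing. For $z(y)<z(x)$ define $t=t(x,y)$ by

$$\Lambda(t)=\Lambda_1(z(y))+\Lambda_2(z(x)).$$

Then $z(y)<t<z(x)$, and

$$2|h(x)^Tb_\rho(y)|\,g_1(y)g_2(x)\le h(x)^TQ_t^{-1}h(x)\,g_1^2(y)+b_\rho(y)^TQ_tb_\rho(y)\,g_2^2(x).\tag{2.4}$$

We integrate (2.4) over $\{z(y)<z(x)\}$. Under the measure $g_1^2\,dP$, the variable $\Lambda_1(z(y))$ is uniform on $[0,1]$. For fixed $x$, the image of this measure under $y\mapsto\Lambda(t(x,y))$ is therefore dominated by Lebesgue measure on $[0,2]$. So the first term on the right has integral at most

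$$\int_0^2\int_{z(x)>\Lambda^{-1}(\tau)}h(x)^TQ_{\Lambda^{-1}(\tau)}^{-1}h(x)\,dP(x)\,d\tau\le2d.$$

For the second term, fix $y$, use the uniformity of $\Lambda_2(z(x))$ under $g_2^2\,dP$, and apply the second bound in (2.3). Its integral is also at most $2d$. Thus

$$\iint_{z(y)<z(x)}|h(x)^Tb_\rho(y)|\,g_1(y)g_2(x)\,dP(y)\,dP(x)\le2d.$$

By (2.1), $b_\rho\to b$ a.e. as $\rho\downarrow0$. Fatou's lemma gives the same bound for $b$. Strictly positive functions are dense among the nonnegative ones, so (2.2) follows.

For sharpness, let $P$ be the standard exponential law and $z(x)=1-e^{-x}$. Take $h_j(x)=e^{(1/2-\lambda_j)x}$, where $\lambda_j=R^{j-1}/2$ and $R>1$. Then $h_1=1$. The isometry $g\mapsto e^{-x/2}g$ onto $L_2((0,\infty),dx)$ turns $\mathcal V$ into convolution with

$$\kappa(x)=\sum_jc_je^{-\lambda_jx},\quad x>0,\qquad\text{where }\ \sum_j\frac{c_j}{\lambda_i+\lambda_j}=1\ \text{ for all }i.$$

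Hence $|\mathcal V|$ has norm $\int_0^\infty|\kappa|\,dx$. Let $\hat\kappa$ be the Laplace transform of $\kappa$. The rational function $1-\hat\kappa$ vanishes at the $\lambda_i$, has denominator $\prod(s+\lambda_j)$ and equals 1 at infinity. So

$$1-\hat\kappa(s)=\prod_{j=1}^d\frac{s-\lambda_j}{s+\lambda_j}.$$

At $s_i=R^{i-1/2}$, $0\le i\le d$, this product tends to $(-1)^{d-i}$ as $R\to\infty$. Consequently

$$\int_0^\infty|\kappa|\,dx\ge\sum_{i=1}^d\int_0^\infty|\kappa(x)|(e^{-s_{i-1}x}-e^{-s_ix})\,dx\ge\sum_{i=1}^d|\hat\kappa(s_{i-1})-\hat\kappa(s_i)|\to2d.\qquad\square$$

PROOF OF PROPOSITION 2.2. By (2.2), Fubini's theorem applies to the integrals below. Using (2.1),

$$\int h\,\mathcal Vg\,dP=\int\Gamma_{z(y)}b(y)g(y)\,dP(y)=\int hg\,dP,$$

$$\|\mathcal Vg\|^2=2\iint_{z(y)<z(y')}g(y)g(y')\,b(y)^T\Gamma_{z(y')}b(y')\,dP(y)\,dP(y')=2\langle g,\mathcal Vg\rangle.$$

So $\mathcal Lg\perp h$ and $\|\mathcal Lg\|=\|g\|$.

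It remains to show that $g\perp h$ and $\mathcal L^*g=0$ imply $g=0$. Put $N(t)=\int_{z>t}hg\,dP$. Then $N(0)=0$ and $g=b^TN(z)$, so that

$$N(t)=-\int_{z\le t}hb^TN(z)\,dP.$$

For $t_{j-1}<t<t_j$, the function $|h||b|$ is integrable over $\{t_{j-1}<z\le t\}$, because $|b|\le\|\Gamma_t^+\||h|$ there. Gronwall's inequality and the continuity of $N$ show, one interval after another, that $N\equiv0$. Hence $g=0$. $\square$

PROOF OF COROLLARY 2.1. If $|\varphi-c|\le r$, then $|\mathcal L\varphi-\mathcal Lc|\le r+|\mathcal V|r$. The right side has norm at most $(2d+1)\|r\|$. Pointwise limits within $\Phi$ are preserved by dominated convergence. $\square$

**3. Substitution of an estimator.** Under (1.2) alone, the transformed functions are only square integrable. An estimator must therefore not be able to steer the residuals onto their peaks. We express this as follows.

Let $I_1=\{1,\dots,\lfloor n/2\rfloor\}$ and let $I_2$ contain the other indices. Let $Z_j$ consist of the whole design together with the $Y_i$, $i\in I_j$. Call $\tilde\theta$ *decoupled* if $\tilde v:=n^{1/2}(\tilde\theta-\theta)=O_p(1)$ and, for $j=1,2$ and all measurable functions $R_n$,

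$$R_n(Z_j,v_n)=o_p(1)\ \text{ for every bounded nonrandom sequence }v_n\quad\Longrightarrow\quad R_n(Z_j,\tilde v)=o_p(1).\tag{3.1}$$

This property is unchanged when the law of the sample is replaced by a mutually contiguous one.

PROPOSITION 3.1. *An $n^{1/2}$-consistent estimator $\tilde\theta$ is decoupled in each of the following cases.*

(i) *It takes its values in the grid $cn^{-1/2}\mathbb Z^q$, for a fixed $c>0$.*

(ii) *We have $m=\mu(\cdot,\theta)$, the error d.f. satisfies (1.2), and $\sum_i\eta(X_i,Y_i,\tilde\theta)=0$ with probability tending to 1. Here $\eta(x,y,\vartheta)\in\mathbb R^q$ is continuously differentiable in $(y,\vartheta)$, the matrix $B=E[\partial_y\eta(X,Y,\theta)\dot\mu_\theta^T(X)]$ is nonsingular, and for some $\delta>0$*

$$E\sup_{|s|+|\vartheta-\theta|\le\delta}\big\{|\partial_y\eta(X,Y+s,\vartheta)|\,|\dot\mu_\theta(X)|+|\partial_\vartheta\eta(X,Y+s,\vartheta)|\big\}<\infty.$$

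Case (i) is the discretization device of Le Cam (1960). It applies to any $n^{1/2}$-consistent estimator once that is rounded to the grid. Case (ii) covers smooth M-estimators as they stand. For least squares in the linear model with centered errors, it requires only a finite error variance and a finite nonsingular $EXX^T$, besides (1.2).

We shall use the following standard fact.

LEMMA 3.1. *Assume (1.2), and let the sequence $n^{1/2}\Delta_n$ be relatively compact in $L_2(H)$. Adding $\Delta_n(X_i)$ to $Y_i$ for all $i$, or for all $i\in I_j$, gives a law of the sample that is mutually contiguous with the original one.*

PROOF. Along a subsequence, $n^{1/2}\Delta_n\to\Delta$. The function $s=f^{1/2}$ has derivative $-\psi s/2\in L_2(dy)$, so translation of $s$ is Lipschitz and differentiable in $L_2(dy)$. By dominated convergence,

$$n^{1/2}[s(y-\Delta_n(x))-s(y)]\to\tfrac12\Delta(x)\psi(y)s(y)\quad\text{in }L_2(dH\,dy).$$

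The log likelihood ratio is then asymptotically $N(-\tau^2/2,\tau^2)$ for some $\tau\ge0$ (VW, Lemma 3.10.11). Le Cam's first lemma gives the claim. $\square$

PROOF OF PROPOSITION 3.1. Let $R_n$ satisfy the premise of (3.1), and fix $\epsilon>0$ and $M<\infty$. The random set $A_n(Z_j)=\{v:|v|\le M,\ |R_n(Z_j,v)|>\epsilon\}$ satisfies

$$\sup_vP(v\in A_n(Z_j))\to0.\tag{3.2}$$

We must show that $P(\tilde v\in A_n(Z_j))\to0$. In case (i), $\tilde v$ has boundedly many possible values in the ball $|v|\le M$, and a union bound suffices.

In case (ii), let $E_n$ be the event that $\tilde v\in A_n(Z_j)$ and the estimating equation holds. For $|u|\le1$, let $T_u$ be the map on samples that adds $n^{-1/2}\dot\mu_\theta^T(X_i)u$ to $Y_i$ for every $i\notin I_j$. It leaves $Z_j$ unchanged. Put

$$\Psi_n(u,v)=n^{-1/2}\sum_i\eta\big(X_i,(T_uY)_i,\theta+n^{-1/2}v\big),\qquad |u|\le1,\ |v|\le M.$$

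We have $\max_i|\dot\mu_\theta(X_i)|=o_p(n^{1/2})$. By the law of large numbers and dominated convergence, $\partial_u\Psi_n\to B/2$ uniformly in probability, and $\partial_v\Psi_n$ is uniformly bounded by a constant with probability tending to 1. Integrate these derivatives along the segment joining two zeros $(u,v)$ and $(u',v')$ of $\Psi_n$. On an event $\Omega_n$ with $P(\Omega_n)\to1$, this gives

$$|u-u'|\le L|v-v'|$$

for a constant $L$. Thus on $\Omega_n$ the zeros form the graph of an $L$-Lipschitz map $v\mapsto u$.

If $\omega\in\Omega_n$ and $T_u\omega\in E_n$, then $u$ lies in the image of $A_n(Z_j)$ under this map. That image has Lebesgue measure at most $L^q\operatorname{Leb}(A_n(Z_j))$. By Fubini's theorem and (3.2),

$$\int_{|u|\le1}P(T_u\omega\in E_n)\,du\le2^qP(\Omega_n^c)+L^qE\operatorname{Leb}(A_n(Z_j))\to0.$$

So there are nonrandom $u_n$, $|u_n|\le1$, with $P(T_{u_n}\omega\in E_n)\to0$. Lemma 3.1 now gives $P(E_n)\to0$. $\square$

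**4. Fitting an error distribution.** Apply Section 2 with $S=\mathbb R$, $P=F$, $z=F$ and $h=(1,\psi)^T$. Then $\mathcal L$ is the transformation (4.1) of KK. Fix $\gamma\in L_2(H)$ with $\|\gamma\|=1$, and put

$$w_n(\varphi;\vartheta)=n^{-1/2}\sum_{i=1}^n\gamma(X_i)\,\mathcal L\varphi(\varepsilon_i(\vartheta)).$$

Let $w$ be the centered Gaussian process with $Ew(\varphi)w(\varphi')=\langle\varphi,\varphi'\rangle$.

PROPOSITION 4.1. *Assume (1.1) and (1.2). Let $\tilde\theta$ be decoupled under $H_0$, and let $\Phi\subset L_2(F)$ be an Ossiander class. Then under $H_0$,*

$$\sup_{\varphi\in\Phi}|w_n(\varphi;\tilde\theta)-w_n(\varphi;\theta)|=o_p(1),\qquad w_n(\cdot\,;\tilde\theta)\xrightarrow{d}w\ \text{ in }\ell^\infty(\Phi).\tag{4.1}$$

*Under the alternatives (1.3) the limit is $w(\varphi)+\langle\varphi,\mathcal L^*a\rangle\int\gamma\,dH$. If $a\perp\psi$, then $\|\mathcal L^*a\|=\|a\|$.*

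The functions $\varphi_t(y)=\mathbb I\{F(y)\le t\}$, $0\le t\le1$, form an Ossiander class. For them and $\gamma=1$, the process is the one in formula (5.3) of KK.

COROLLARY 4.1. *For every $F$ with finite Fisher information, $w_n(\varphi_t;\tilde\theta)$ converges under $H_0$ to standard Brownian motion in $\ell^\infty[0,1]$. In particular, the untrimmed Kolmogorov–Smirnov and Cramér–von Mises statistics are ADF.*

The choice $\tilde\theta=\theta$ is allowed. So (1.5) can be deleted from Theorem 2.2(ii) of Khmaladze and Koul (2009).

PROOF OF PROPOSITION 4.1. By Corollary 2.1 and independence, $\{\gamma(x)\mathcal L\varphi(y):\varphi\in\Phi\}$ is an Ossiander class for $H\times F$. Indeed, a bracket $c\pm r$ for $\mathcal L\varphi$ gives the bracket $\gamma c\pm|\gamma|r$. By Proposition 2.2, these functions have mean zero and covariances $\langle\varphi,\varphi'\rangle$. Hence $w_n(\cdot\,;\theta)\xrightarrow{d}w$.

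Let $v_n$ be bounded and nonrandom, and let $\vartheta_n=\theta+n^{-1/2}v_n$. For $j=1$ or $2$, put

$$D_n(g)=n^{-1/2}\sum_{i\in I_j}\gamma(X_i)\big[g(\varepsilon_i(\vartheta_n))-g(\varepsilon_i(\theta))\big].$$

By (3.1), it suffices for (4.1) to show that $\sup_\Phi|D_n(\mathcal L\varphi)|=o_p(1)$.

Write $P_\vartheta$ for the null law of the sample with parameter $\vartheta$. The pairs $(X_i,\varepsilon_i(\vartheta_n))$ have the same law under $P_{\vartheta_n}$ as the pairs $(X_i,\varepsilon_i(\theta))$ have under $P_\theta$. By (1.1) and Lemma 3.1, these two measures are mutually contiguous. In particular, with probability tending to 1 the residuals avoid any fixed $F$-null set. By (3.1) the same holds for $\varepsilon_i(\tilde\theta)$, so conventions on null sets do not matter.

Let $\delta_n\downarrow0$. By the Donsker property, the oscillation of

$$n^{-1/2}\sum_{i\in I_j}\gamma(X_i)\mathcal L\varphi(\varepsilon_i(\vartheta_n))$$

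over $\|\varphi-\varphi'\|\le\delta_n$ tends to zero in $P_{\vartheta_n}$-probability. By contiguity it does so under $P_\theta$. Thus $D_n(\mathcal L\varphi)$ is asymptotically equicontinuous on the totally bounded set $\Phi$. It remains to prove that

$$D_n(g)=o_p(1)\qquad\text{for each fixed }g\in L_2(F),\ g\perp\psi.\tag{4.2}$$

This is a differentiability property of averages of a familiar kind; compare Schick (2001). We give the argument.

First let $g_0$ be smooth with compact support, and put $\Delta_n=\mu(\cdot,\vartheta_n)-\mu(\cdot,\theta)$. We have $|g_0(y-s)-g_0(y)+sg_0'(y)|\le C|s|\min(1,|s|)$. The total Taylor remainder in $D_n(g_0)$ therefore has expected absolute value at most

$$C\|n^{1/2}\Delta_n\|\,\|\gamma\min(1,|\Delta_n|)\|\to0.$$

Since $Eg_0'(\varepsilon)=\langle g_0,\psi\rangle$, the law of large numbers gives

$$D_n(g_0)=-\tfrac12\langle g_0,\psi\rangle\,v_n^T\!\int\gamma\dot\mu_\theta\,dH+o_p(1).\tag{4.3}$$

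Now choose smooth compactly supported $g_n\to g$ in $L_2(F)$, varying so slowly that (4.3) remains true with $g_n$ in place of $g_0$. Since $\langle g_n,\psi\rangle\to0$, we get $D_n(g_n)=o_p(1)$. Put $e_n=g-g_n-\int(g-g_n)\,dF$. The sum

$$n^{-1/2}\sum_{i\in I_j}\gamma(X_i)e_n(\varepsilon_i(\vartheta_n))$$

has second moment at most $\|g-g_n\|^2$ under $P_{\vartheta_n}$. By contiguity it is $o_p(1)$ under $P_\theta$. The same is true with $\theta$ in place of $\vartheta_n$. Subtracting gives $D_n(g-g_n)=o_p(1)$, which proves (4.2).

The alternatives (1.3) are contiguous to $H_0$, so the first assertion of (4.1) persists under them. Le Cam's third lemma (VW, Theorem 3.10.12) gives the shift $\langle\mathcal L\varphi,a\rangle\int\gamma\,dH$. If $a\perp\psi$, then $a\perp h$, and $\|\mathcal L^*a\|=\|a\|$ by Proposition 2.2. $\square$

REMARK 4.1. The hypothesis with an unknown scale $\sigma$ is handled in the same way, provided $y\psi(y)\in L_2(F)$ as well. Take $h=(1,\psi,y\psi)^T$, use the residuals $\varepsilon_i(\tilde\theta)/\tilde\sigma$, and round both estimators. Contiguity follows from mean square differentiability of the location-scale family. Formula (4.3) acquires a term proportional to $E\varepsilon g_0'(\varepsilon)=\langle g_0,y\psi-1\rangle$, which again tends to zero along $g_n\to g\perp h$.

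**5. Two counterexamples.**

5.1. *Arbitrary estimators.* Take the location model $\mu(x,\vartheta)=\vartheta$, with $\gamma=1$ and $\varphi=1$. The difficulty already appears for the density $e^{-|y|}/2$. Here

$$\mathcal L1(y)=1+\log(1-e^y)\quad(y<0),\qquad \mathcal L1(y)=1-y\quad(y>0).$$

Let $\tilde\theta$ be the $\lceil n/2\rceil$th order statistic plus $e^{-2n}$. One residual equals $-e^{-2n}$, and so $w_n(1;\tilde\theta)\le-n^{1/2}$. In this example $\Gamma_t$ is singular for $t\ge1/2$. The next one shows that invertibility does not help.

PROPOSITION 5.1. *There is an $F$ with mean zero, with $\psi$ bounded and nondecreasing and with $\Gamma_t$ invertible for all $t<1$, that has the following property. For every $n^{1/2}$-consistent estimator $\bar\theta$ of location there is an estimator $\tilde\theta=\bar\theta+o_p(n^{-1/2})$ such that $|w_n(1;\tilde\theta)|\to\infty$ in probability under $H_0$.*

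All hypotheses of Proposition 4.2 of KK hold here. The step that fails in its proof is the assertion that $\mathcal L$ maps the class of index functions used there into itself.

PROOF. The mean can be made zero by a final translation. Let $\psi=-1$ on $(-\infty,0)$ and $\psi=1+c_1+\dots+c_k$ on $[k,k+1)$, $k\ge0$, where $0<c_k\le2^{-k}$. Let $f(y)$ be proportional to $\exp(-\int_0^y\psi)$. Every $\Gamma_t$, $t<1$, is invertible, and

$$f(y+s)\le e^{2|s|}f(y).\tag{5.1}$$

Put $n_k=3^{8k}$. We choose the $c_k$, and points $y_k\in(k-1,k)$, so that

$$|\mathcal L1(y_k)|>2n_{k+1}^3\qquad\text{for all }k\ge1.\tag{5.2}$$

Suppose $c_1,\dots,c_k$ have been chosen, and for the moment put all later $c_j$ equal to zero. Then $h$ takes linearly independent constant values on $[k-1,k)$ and on $[k,\infty)$. For $k-1<s<y<k$, the kernel of $\mathcal V$ at $(y,s)$ is therefore $1/(F(k)-F(s))$. It follows that

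$$\mathcal L1(y)=\text{const}+\log(F(k)-F(y)),\qquad k-1<y<k,$$

and we can choose $y_k$ satisfying (5.2). The matrices $\Gamma_{F(s)}$, $s\le y_k$, are uniformly invertible, and they change uniformly little when $\sum_{j>k}c_j$ is small. So (5.2) persists for this $k$ if $\sum_{j>k}c_j$ is below some positive threshold. Choosing each new $c_j$ small enough for the finitely many earlier thresholds completes the induction.

For $n_k\le n<n_{k+1}$, let $J$ minimize $|Y_j-y_k-\bar\theta|$ over $j$, and put $\tilde\theta=Y_J-y_k$. By (5.1), $f\ge cn^{-1/4}$ on $[k-2,k+1]$. Divide this interval into equal pieces of length about $n^{-2/3}$. With probability tending to 1, every piece contains an error $\varepsilon_i$. Hence $\tilde\theta-\bar\theta=O_p(n^{-2/3})$.

The $J$th residual equals $y_k$. When $|\tilde\theta-\theta|\le1$, the other terms of $n^{1/2}w_n(1;\tilde\theta)$ contribute in absolute value at most

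$$\sum_{i\ne j}|\mathcal L1(\varepsilon_i-\varepsilon_j+y_k)|\,\mathbb I\{|\varepsilon_j-y_k|\le1\}.$$

By (5.1) and $\|\mathcal L1\|=1$, this sum has expectation at most $e^2n^2$. It is thus at most $n^3$ with probability tending to 1, and (5.2) gives $|w_n(1;\tilde\theta)|\ge n^{5/2}$. $\square$

5.2. *Arbitrary Donsker classes.* The entropy hypothesis of Corollary 2.1 cannot be replaced by the Donsker property.

PROPOSITION 5.2. *In the setting of Section 2, with $d=1$, there are an $h$ and a Donsker class $\Phi$ such that $\mathcal L\Phi$ is not Donsker.*

PROOF. Take Lebesgue measure on $(0,1)$ and $z(x)=x$. Write $e_A=|A|^{-1/2}\mathbb I_A$. Let $J_k$ be the left half of $(1-4^{1-k},1-4^{-k})$. For $2^r\le k<2^{r+1}$, let $B_k$ be a subinterval of the right half of length $1/(kN_r)$, where $N_r=4^{2^{r+1}}$. Put

$$h=\sum_{k\ge1}2^{-k}(e_{J_k}+e_{B_k}),\qquad \varphi_k=k^{-1/2}e_{J_k},\qquad\Phi=\{\varphi_k:k\ge1\}.$$

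Let $\mathbb G_n$ be the empirical process. If $4^k\le n$, then $E(\mathbb G_n\varphi_k)^4\le Ck^{-2}$. If $4^k>n$, then $E|\mathbb G_n\varphi_k|\le3k^{-1/2}n^{1/2}2^{-k}$. Summing these bounds shows that $\sup_nE\sup_{k>K}|\mathbb G_n\varphi_k|\to0$ as $K\to\infty$. So $\Phi$ is Donsker.

On $J_k$ we have $\Gamma_t\le\frac83\,4^{-k}$, whence $|\mathcal L\varphi_k|\ge\frac38N_r^{1/2}$ on $B_k$. The envelope of $\mathcal L\Phi$ is thus at least $\frac38N_r^{1/2}$ on a set of measure at least $1/(2N_r)$. But the envelope of a Donsker class with bounded means exceeds $x$ with probability $o(x^{-2})$ (VW, Lemma 2.3.9). $\square$

**6. Fitting a regression model.** Now the error distribution and $H$ are both unknown. We treat the hypothesis as the case $\ell=r_n=0$ of (1.4).

6.1. *The process and its limit.* As in KK, fix a function $\varphi$ that defines the type of regression. We assume that $0<\sigma^2:=E\varphi^2(\varepsilon)<\infty$ and that, as $s\to0$,

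$$E[\varphi(\varepsilon+s)-\varphi(\varepsilon)]^2\to0,\qquad\bar\varphi(s):=E\varphi(\varepsilon+s)=\lambda s+o(s),\qquad\bar\varphi(0)=0.\tag{6.1}$$

For $\varphi(y)=y$ this asks only for centered errors of finite positive variance. For quantile regression it asks that the error d.f. be differentiable at the quantile.

Choose a scanning function $z$ on $\mathbb R^p$ such that $z(X)$ has a continuous distribution. Only the ordering of the $z_i=z(X_i)$ is used, so we may take $z(X)$ to be uniform on $[0,1]$. Suppose that $\dot\mu_\vartheta(x)$ is defined and jointly measurable for all $\vartheta$, and put

$$C_\vartheta(t)=\int_{z\ge t}\dot\mu_\vartheta\dot\mu_\vartheta^T\,dH,\qquad C_{n,\vartheta}(t)=n^{-1}\sum_{i:\,z_i\ge t}\dot\mu_\vartheta(X_i)\dot\mu_\vartheta^T(X_i).$$

We assume that, as $\vartheta\to\theta$,

$$\|\dot\mu_\vartheta-\dot\mu_\theta\|_{L_2(H)}\to0,\qquad\operatorname{rank}C_\vartheta(t)\to\operatorname{rank}C_\theta(t)\ \text{ for almost every }t.\tag{6.2}$$

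The rank condition follows from the first condition when $C_\theta(t)$ is invertible for $t<1$, as KK assume. It also holds for every model that is linear in $\vartheta$, however singular $C_\theta(t)$ may be.

Let $\mathcal K$ be the operator $\mathcal L$ of Section 2 for $P=H$ and $h=\dot\mu_\theta$. Its empirical version acts on vectors $g\in\mathbb R^n$ by

$$(\mathcal K_{n,\vartheta}g)_j=g_j-\dot\mu_\vartheta^T(X_j)\,n^{-1}\sum_{i:\,z_i\le z_j}C_{n,\vartheta}(z_i)^+\dot\mu_\vartheta(X_i)\,g_i.\tag{6.3}$$

Its adjoint produces unnormalized recursive residuals. For these, see Brown, Durbin and Evans (1975) and, for their partial sums in the scanning order, Sen (1982).

Attach to the observations labels $T_{ni}\in\mathbb R^p$ that are measurable functions of the design. We require their empirical d.f. $G_n$ to converge uniformly, in probability, to a nonrandom d.f. $G$. The choice $T_{ni}=X_i$ gives $G=H$. Any one-to-one assignment of the design points to an asymptotically uniform grid in $[0,1]^p$ gives the uniform $G$. Khmaladze (2020) introduced such relabeling, by optimal transport, for a different transformation of the residuals.

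Put $g^x_i=\mathbb I\{T_{ni}\le x\}$ and $\tilde\sigma^2=n^{-1}\sum\varphi^2(\varepsilon_i(\tilde\theta))$, and define

$$\widetilde w_n(x)=\frac1{\tilde\sigma n^{1/2}}\sum_{j=1}^n(\mathcal K_{n,\tilde\theta}\,g^x)_j\,\varphi(\varepsilon_j(\tilde\theta)),\qquad x\in[-\infty,\infty]^p.$$

Let $w_G$ be the Brownian motion with covariance $G(x\wedge x')$.

PROPOSITION 6.1. *Assume (1.1), (6.1) and (6.2). Let the data follow (1.4), and let $\tilde\theta$ be decoupled under this law. Then*

$$\widetilde w_n(x)-\frac\lambda{\sigma n}\sum_{i=1}^n\mathbb I\{T_{ni}\le x\}\,\mathcal K^*\ell(X_i)\ \xrightarrow{d}\ w_G(x)\qquad\text{in }\ell^\infty([-\infty,\infty]^p).$$

*In particular, under the hypothesis and with grid labels, $\widetilde w_n$ converges to the standard Brownian sheet on the whole of $[0,1]^p$.*

For $T_{ni}=X_i$ the shift converges uniformly to $(\lambda/\sigma)\int_{y\le x}\mathcal K^*\ell(y)\,dH(y)$. By Proposition 2.2, $\|\mathcal K^*\ell\|=\|\ell\|$. So the shift vanishes identically only if $\lambda\ell=0$. The trimming condition (6.4) of KK is not needed, nor are their differentiability condition on $\varphi$ and their chaining conditions (6.5) and (6.6).

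6.2. *Proofs.* Write $\langle g,g'\rangle_n=n^{-1}\sum g_ig_i'$, with norm $\|\cdot\|_n$. Functions of $x$ are identified with their vectors of values at the $X_i$. Let $|\mathcal K_{n,\vartheta}|$ be the matrix of absolute values of the entries of $\mathcal K_{n,\vartheta}$, and put

$$\pi_i=n^{-1}\dot\mu_\vartheta^T(X_i)C_{n,\vartheta}(z_i)^+\dot\mu_\vartheta(X_i).$$

LEMMA 6.1. *For every $\vartheta$ and every design with distinct $z_i$, we have $0\le\pi_i\le1$ and*

$$\mathcal K_{n,\vartheta}g\perp\dot\mu_\vartheta,\qquad\langle\mathcal K_{n,\vartheta}g,\mathcal K_{n,\vartheta}g'\rangle_n=n^{-1}\sum_i(1-\pi_i)g_ig_i',\qquad\big\||\mathcal K_{n,\vartheta}|g\big\|_n\le(2q+1)\|g\|_n.$$

PROOF. Within this proof, number the observations so that $z_1<\dots<z_n$. Write $h_i=\dot\mu_\vartheta(X_i)$ and $C_i=C_{n,\vartheta}(z_i)$. The $i$th column of $\mathcal K_{n,\vartheta}$ is the orthogonal projection of the $i$th unit vector onto

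$$W_i=\Big\{u\in\mathbb R^n:\ u_j=0\text{ for }j<i,\ \ \sum_jh_ju_j=0\Big\}.$$

Its squared Euclidean length is $1-\pi_i$. For $i'>i$, the space $W_{i'}$ is contained in $W_i$ and is orthogonal to the $i$th unit vector. So the columns are orthogonal. This proves all but the last assertion.

For the last, apply Proposition 2.1 on $(0,1)$ to the step function equal to $h_i$ on the cell $((i-1)/n,i/n)$. At $s=(i-1+\tau)/n$, $0<\tau<1$, the matrix $\Gamma_s=C_i-\tau h_ih_i^T/n$ has the same range as $C_i$. Moreover $\Gamma_sC_i^+h_i=(1-\tau\pi_i)h_i$. Hence

$$|h_j^T\Gamma_s^+h_i|=\frac{|h_j^TC_i^+h_i|}{1-\tau\pi_i}\ge|h_j^TC_i^+h_i|.$$

The off-diagonal part of $|\mathcal K_{n,\vartheta}|$ is thus dominated by $|\mathcal V|$ acting on step functions, and has norm at most $2q$. The diagonal entries $1-\pi_i$ lie in $[0,1]$. $\square$

PROOF OF PROPOSITION 6.1. Fix a bounded nonrandom sequence $v_n$. Put $\vartheta_n=\theta+n^{-1/2}v_n$, $\mathcal K_n=\mathcal K_{n,\vartheta_n}$ and $\mathcal K_n^0=\mathcal K_{n,\theta}$. The latter is the case $v_n=0$. Both matrices are contractions, by Lemma 6.1.

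*Step 1: the kernel.* We claim that, in probability and uniformly over vectors $g$ with $\max|g_i|\le1$,

$$\|(\mathcal K_n-\mathcal K_n^0)g\|_n\to0,\qquad n^{-1/2}\max_j|(\mathcal K_ng)_j|\to0,\tag{6.4}$$

$$n^{-1}\sum_i\pi_i\to0,\qquad\langle\mathcal K_ng,\ell\rangle_n-\langle g,\mathcal K^*\ell\rangle_n\to0.\tag{6.5}$$

By (6.2), $\|\dot\mu_{\vartheta_n}-\dot\mu_\theta\|_n=o_p(1)$, and so $\max_i|\dot\mu_{\vartheta_n}(X_i)|=o_p(n^{1/2})$. By the Glivenko–Cantelli theorem, uniformly in $t$ and in probability,

$$C_{n,\vartheta_n}(t)\to C_\theta(t),\qquad n^{-1}\sum_{z_i\ge t}\dot\mu_{\vartheta_n}(X_i)\ell(X_i)\to\int_{z\ge t}\dot\mu_\theta\ell\,dH.\tag{6.6}$$

Given $\delta>0$, choose a finite union $U$ of closed intervals of total length greater than $1-\delta$. Choose it so that $C_\theta$ has constant rank on each interval and the rank condition in (6.2) holds at each left endpoint. Let $t$ belong to one of these intervals, with left endpoint $s$. For large $n$, almost surely,

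$$\operatorname{rank}C_{n,\vartheta_n}(t)\le\operatorname{rank}C_{\vartheta_n}(s)=\operatorname{rank}C_\theta(s)=\operatorname{rank}C_\theta(t).$$

By (6.6), equality holds throughout $U$ with probability tending to 1. The Moore–Penrose inverse is continuous on matrices of fixed rank. Therefore $C_{n,\vartheta_n}(t)^+\to C_\theta(t)^+$ uniformly on $U$, and the limit is bounded there.

Suppose that $g_i=0$ whenever $z_i\notin U$. Then the averages over $i$ in (6.3) are bounded in probability, uniformly in $j$ and $g$. Their values at $\vartheta_n$ and at $\theta$ differ by $o_p(1)$, also uniformly. This gives (6.4) for such $g$. The second part of (6.5) follows for such $g$ from (6.6), on comparing $\mathcal K_n^*\ell$ with

$$\mathcal K^*\ell(x)=\ell(x)-\dot\mu_\theta^T(x)C_\theta(z(x))^+\int_{z\ge z(x)}\dot\mu_\theta\ell\,dH.$$

Also $\pi_i\to0$ uniformly over $z_i\in U$.

For a general $g$, the part with $z_i\notin U$ has squared norm at most $\delta+o_p(1)$. Since the matrices are contractions and $\pi_i\le1$, these indices contribute at most $C\delta^{1/2}+o_p(1)$ to each quantity in (6.4) and (6.5). As $\delta$ is arbitrary, the claim follows.

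*Step 2: the drift.* We have $\varepsilon_i(\vartheta_n)=\varepsilon_i+\Delta_i$, where $\Delta_i=m_n(X_i)-\mu(X_i,\vartheta_n)$. By (1.1), (1.4) and (6.2),

$$\|n^{1/2}\Delta-\ell+\dot\mu_{\vartheta_n}^Tv_n\|_n=o_p(1).$$

In particular, $\max|\Delta_i|=o_p(1)$. So only the values of $\bar\varphi$ near zero matter, and we put $\bar\varphi=0$ outside a small neighborhood of zero. By (6.1), $n^{1/2}\|\bar\varphi(\Delta)-\lambda\Delta\|_n=o_p(1)$. The orthogonality in Lemma 6.1 and (6.5) now give, uniformly in $x$,

$$n^{-1/2}\sum_j(\mathcal K_ng^x)_j\,\bar\varphi(\Delta_j)=\lambda\langle g^x,\mathcal K^*\ell\rangle_n+o_p(1).\tag{6.7}$$

*Step 3: the centered part.* Passing to subsequences, we may assume that the above convergences, and $\sup|G_n-G|\to0$, hold almost surely. We then condition on the design. The variables $\zeta_j=\varphi(\varepsilon_j+\Delta_j)-\bar\varphi(\Delta_j)$ are independent and centered, and

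$$\max_jE[\zeta_j-\varphi(\varepsilon_j)]^2\to0.\tag{6.8}$$

For $I=I_1$ or $I_2$, put

$$S_I(x)=n^{-1/2}\sum_{j\in I}(\mathcal K_ng^x)_j\,\zeta_j,\qquad S_I^0(x)=n^{-1/2}\sum_{j\in I}(\mathcal K_n^0g^x)_j\,\varphi(\varepsilon_j).$$

We use Theorem 2.11.9 of VW. It states that a sum of independent centered processes $\xi_{nj}$, indexed by a totally bounded semimetric space, is asymptotically tight if the following hold for all $\eta>0$ and all $\delta_n\downarrow0$.

(a) $\sum_jE\|\xi_{nj}\|_\infty\mathbb I\{\|\xi_{nj}\|_\infty>\eta\}\to0$.

(b) $\sum_jE[\xi_{nj}(x)-\xi_{nj}(x')]^2\to0$ uniformly over pairs at distance less than $\delta_n$.

(c) $\int_0^{\delta_n}\{\log N_n(\epsilon)\}^{1/2}d\epsilon\to0$. Here $N_n(\epsilon)$ is the least size of a partition of the index set in which every cell satisfies $\sum_jE\sup_{x,x'\in\text{cell}}|\xi_{nj}(x)-\xi_{nj}(x')|^2\le\epsilon^2$.

Take the semimetric $\{G(x)+G(x')-2G(x\wedge x')\}^{1/2}$, which is totally bounded. Condition (b) holds for $S_I$ because $\mathcal K_n$ is a contraction and $G_n\to G$ uniformly.

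For (a), the coefficients $(\mathcal K_ng^x)_j$ are bounded in absolute value by $e_j=(|\mathcal K_n|1)_j$. Lemma 6.1 gives $\|e\|_n\le2q+1$. Taking $g$ in (6.4) to be the vector of signs of a row of $\mathcal K_n$ gives $\max e_j=o(n^{1/2})$. By (6.8) the $\zeta_j^2$ are uniformly integrable. So the variables $n^{-1/2}e_j\zeta_j$ satisfy Lindeberg's condition, which implies (a).

For (c), cut each axis at the marginal quantiles of $G_n$, giving each cut point a cell of its own. This yields at most $(C/\epsilon^2)^p$ cells, on each of which $l\le g^x\le u$ for vectors with $\|u-l\|_n\le\epsilon$. On such a cell,

$$|\mathcal K_n(g^x-g^{x'})|\le|\mathcal K_n|(u-l)$$

coordinatewise. By Lemma 6.1, the right side has norm at most $(2q+1)\epsilon$. Thus $N_n(\epsilon)$ is bounded by a polynomial in $1/\epsilon$, uniformly in $n$, and (c) holds.

So $S_I$ is asymptotically tight, as is its special case $S_I^0$. For each $x$, the variance of $S_I(x)-S_I^0(x)$ tends to zero by (6.4) and (6.8). Hence

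$$\sup_x|S_I(x)-S_I^0(x)|=o_p(1).\tag{6.9}$$

By Lemma 6.1 and (6.5), the covariance of $S^0=S^0_{I_1}+S^0_{I_2}$ tends to $\sigma^2G(x\wedge x')$. Lindeberg's theorem and tightness give $S^0\xrightarrow{d}\sigma w_G$. This limit does not depend on the design or on the subsequence. So it, and (6.9), hold unconditionally along the whole sequence.

*Step 4: the estimator.* The remainder in (6.7) is a function of the design and $v_n$. For $I=I_j$, the left side of (6.9) is a function of $(Z_j,v_n)$. So is

$$n^{-1}\sum_{i\in I_j}[\varphi(\varepsilon_i+\Delta_i)-\varphi(\varepsilon_i)]^2,$$

which is $o_p(1)$ by (6.1). By (3.1), all these quantities remain $o_p(1)$ when $v_n$ is replaced by $\tilde v$. It follows that $\tilde\sigma\to\sigma$ in probability and that, uniformly in $x$,

$$\tilde\sigma\widetilde w_n(x)=S^0(x)+\lambda\langle g^x,\mathcal K^*\ell\rangle_n+o_p(1).$$

The middle term on the right is uniformly $O_p(1)$, so division by $\tilde\sigma$ completes the proof. $\square$
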